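\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newcommand{\I}{^{\mathrm{I}}}
\newcommand{\II}{^{\mathrm{II}}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\title{Optimal bounds for merging of opinions\\in game-theoretic probability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A successful bet against one forecaster can be turned into a successful bet against another whose predictions are close. For every real $\alpha$ and every nontrivial observation space, we find all lower bounds on the new capital that can be guaranteed in terms of the old capital and the cumulative $\alpha$-divergence. At a fixed positive divergence, a bound tending to infinity exists if and only if $\alpha\le-1$. This gives a negative answer to a question of Vovk about $\alpha\in(-1,1)$. The answer becomes positive if each round is allowed only a bounded contribution to the old capital's growth. For this form of the question we prove an inequality with the optimal rate, which implies the known asymptotic result.
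\end{abstract}

\section{Introduction}

Two forecasters who both survive testing must come to agree, and a forecaster who agrees closely enough with a successful one is also successful. For probability measures these statements go back to \citet{kakutani} and \citet{kls}. Pointwise versions were obtained by \citet{vovk87} and \citet{fujiwara} using algorithmic randomness. \citet{vovk09} gave game-theoretic versions, in which each forecaster is tested by a sceptic who bets against him; see also \citet[Sect.~10.7]{sv}. Later work includes \citet{vovk23} on long-term forecasts and \citet{hwz} on randomness and summable Kullback--Leibler divergences.

The first statement has an exact non-asymptotic form, an identity linking the two sceptics' capitals with the cumulative $\alpha$-divergence \citep[Theorem~2, Part~1]{vovk09}. The second is less well understood. For $\alpha\in(-1,1)$, which includes the Hellinger distance, Vovk proves it only asymptotically (Part~2 of his Theorems~1a and~1b). His non-asymptotic inequality (Part~2 of his Theorem~2) requires $\alpha<-1$. At the end of his Sect.~4 he asks whether there is a quantitative bound for $\alpha\in(-1,1)$.

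Theorem~\ref{thm:main} below describes all bounds of this kind, for all $\alpha$. In Sect.~\ref{sec:rate} we deduce the best possible growth rates, including a logarithmic bound at the threshold $\alpha=-1$. Above the threshold no growth rate can be transferred from one sceptic to the other. Theorem~\ref{thm:hell} shows that, for $\alpha\in(-1,1)$, the only obstacle is a very large gain in a single round, and gives the optimal inequality when such gains are discounted.

Several ingredients are known. The copying strategy and the power of the likelihood ratio are used by \citet{vovk09}, and the compensated log-likelihood ratio by \citet{hwz}. Rare large likelihood ratios are a familiar obstacle in the theory of contiguity \citep[Chapter~V]{js}. For $\alpha<-1$, Corollary~\ref{cor:point} is a betting counterpart of the R\'enyi filter of \citet{fz}; \citet{lecuyer} gives sufficient bounds when the divergence budget is not fixed in advance. The idea of describing all guarantees available to a sceptic who watches a rival comes from \citet{dawid}, where there is only one forecaster. Our main point is completeness: four explicit assets, held in amounts that depend only on the cumulative divergence, achieve every bound that any strategy can.

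\section{Enforceable bounds}\label{sec:main}

Let $\Omega$ be a measurable space containing two points, called $0$ and $1$, that are separated by a measurable set. We use the perfect-information game of \citet{vovk09}.

\medskip\noindent\textsc{Competitive testing protocol}

\noindent The capitals start at $\K\I_0=\K\II_0=1$. In round $n=1,2,\dots$:
\begin{enumerate}\setlength{\itemsep}{0pt}
\item Forecasters I and II choose probability measures $P_n$ and $Q_n$ on $\Omega$.
\item Sceptic II chooses $f\II_n:\Omega\to[0,\infty]$ with $\int f\II_n\,\dd Q_n=1$.
\item Sceptic I chooses $f\I_n:\Omega\to[0,\infty]$ with $\int f\I_n\,\dd P_n=1$.
\item Reality chooses $\omega_n\in\Omega$.
\item $\K\I_n:=\K\I_{n-1}f\I_n(\omega_n)$ and $\K\II_n:=\K\II_{n-1}f\II_n(\omega_n)$, where $0\cdot\infty:=0$.
\end{enumerate}
If we prescribe a move whose integral is less than $1$, a constant is to be added to it. Monotonicity is understood in the weak sense.

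Fix $\alpha\in\R$ and put
\[
 r:=\frac{1+\alpha}{2},\qquad s:=\frac{1-\alpha}{2},\qquad
 D(P\|Q):=-\frac1{rs}\ln\int\dd P^s\,\dd Q^r\quad(\alpha\ne\pm1).
\]
This is Vovk's divergence $D^{[\alpha]}$; the integral is computed from densities with respect to a dominating measure. For $\alpha=-1$ we set $D(P\|Q):=\int\ln\frac{\dd P}{\dd Q}\,\dd P$, and for $\alpha=1$ we use the same expression with $P$ and $Q$ interchanged. The divergence is infinite if $\alpha\le-1$ and $P\not\ll Q$, or if $\alpha\ge1$ and $Q\not\ll P$. Let
\[
 D_N:=\sum_{n=1}^N D(P_n\|Q_n).
\]

A \emph{binary round} $(p,q)$, where $p,q\in(0,1)$, is one in which both forecasts are mixtures of the point masses at $0$ and $1$, with weights $p$ and $q$, respectively, on $1$. We write $D(p,q)$ for its divergence. Since $D$ is an increasing function of an $f$-divergence, it does not increase when the same Markov kernel is applied to both measures, and $D(p,q)$ increases as $p$ and $q$ move apart. As $p$ ranges over $[1/2,1)$, $D(p,1-p)$ takes every value in $[0,\infty)$.

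A \emph{bound} is a function $F:[0,\infty)^2\to[0,\infty)$ that is increasing in its first argument and decreasing in its second. We set $F(\infty,t):=\sup_kF(k,t)$. The bound is \emph{enforceable} if Sceptic I has a strategy guaranteeing
\[
 \K\I_N\ge F(\K\II_N,D_N)\quad\text{for all $N\ge0$ with $D_N<\infty$}.
\]
Vovk's inequality says that $k^{-r/s}e^{rt}$ is enforceable when $\alpha<-1$.

For $z>0$ and $t\in\R$ define
\[
 m(z,t):=\bigl(1,z,M(z,t)\bigr)\in\R^3,\qquad
 M(z,t):=\begin{cases}
 z^re^{rst}&\text{if }\alpha\ne\pm1,\\
 \ln z+t&\text{if }\alpha=-1,\\
 z(\ln z-t)&\text{if }\alpha=1.
 \end{cases}
\]
Notice that $\partial M/\partial t$ never vanishes. If $Q\ll P$ and $\ell:=\dd Q/\dd P$ is bounded away from $0$ and $\infty$, the definition of $D$ gives
\begin{equation}\label{eq:key}
 \int m(z\ell,t)\,\dd P=m\bigl(z,t-D(P\|Q)\bigr).
\end{equation}
A \emph{schedule} is a function $\pi:(0,\infty)\to\R^3$ such that, for all $z>0$ and $0<t<u$,
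\begin{equation}\label{eq:schedule}
 \pi(t)\cdot m(z,t)\ge0,\qquad \pi(u)\cdot m(z,t)\le\pi(t)\cdot m(z,t).
\end{equation}
Its \emph{cost} is $\sup_{t>0}\pi(t)\cdot m(1,0)$. Given $\lambda\in[0,1]$ and a schedule of cost at most $1-\lambda$, set
\begin{equation}\label{eq:V}
 V(k,t):=\begin{cases}
 \lambda k+1-\lambda&\text{if }t=0,\\
 \inf_{z>0}\bigl(\lambda kz+\pi(t)\cdot m(z,t)\bigr)&\text{if }t>0.
 \end{cases}
\end{equation}

\begin{theorem}\label{thm:main}
Let $\alpha\in\R$. In the competitive testing protocol:
\begin{enumerate}
\item Every function of the form \eqref{eq:V} is an enforceable bound.
\item Every enforceable bound $F$ satisfies $F\le V$ for some $V$ of the form \eqref{eq:V}.
\end{enumerate}
Part 2 holds even if $F$ is only enforceable against Forecasters who play binary rounds.
\end{theorem}

To interpret \eqref{eq:V}, think of $z$ as the likelihood ratio of Forecaster II to Forecaster I. By \eqref{eq:key}, the three components of $m(z,D_N)$ are fairly priced assets for Sceptic I. A fourth asset, $z\K\II_N$, is obtained by copying Sceptic II. Sceptic I buys $\lambda$ units of the fourth asset and holds the portfolio $\pi(t)$ of the other three when the cumulative divergence is $t$. Conditions \eqref{eq:schedule} say that he stays solvent and needs no new money to rebalance. Vovk's inequality corresponds to $\lambda=-r/s$ and the constant schedule $(0,0,1/s)$.

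For $\alpha\in(-1,1)$ the answer can be written in closed form. Let $A$ and $B$ be measures on $(0,\infty]$ for which $A_t:=A[t,\infty]$ and $B_t:=B[t,\infty]$ are finite when $t>0$. With $u$ as the variable of integration, put
\begin{gather*}
 H_t:=\int_{[t,\infty)}e^{-rsu}\,\dd A^s\,\dd B^r,\\
 \operatorname{cost}(A,B):=\frac1s\int_{(0,\infty]}\bigl(s\,\dd A+r\,\dd B-e^{-rsu}\,\dd A^s\,\dd B^r\bigr).
\end{gather*}
The last integrand is nonnegative by the inequality of arithmetic and geometric means.

\begin{corollary}\label{cor:explicit}
Let $\alpha\in(-1,1)$. A bound $F$ is enforceable if and only if there are $\lambda\in[0,1]$ and $A,B$ with $\operatorname{cost}(A,B)\le1-\lambda$ such that, for all $k\ge0$ and $t>0$,
\[
 F(k,0)\le\lambda k+1-\lambda,\qquad
 F(k,t)\le A_t-\frac{e^{rt}H_t^{1/s}}{(B_t+s\lambda k/r)^{r/s}},
\]
where $0/0:=0$.
\end{corollary}

\section{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:explicit}}

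\subsection{Proof of Part 1 of Theorem \ref{thm:main}}

Each $V(\cdot,t)$ is nonnegative, increasing, concave and upper semicontinuous. In particular, it is right-continuous.

\begin{lemma}\label{lem:step}
The function $V$ is decreasing in $t$. If $Y:\Omega\to[0,\infty]$ satisfies $\int Y\dd Q\le k<\infty$ and $D(P\|Q)\le\delta<\infty$, then
\[
 \int V(Y,t+\delta)\,\dd P\le V(k,t).
\]
\end{lemma}

\begin{proof}
Suppose first that \eqref{eq:key} is applicable, $Y$ is bounded and $\delta=D(P\|Q)$. If $t+\delta=0$, then $P=Q$ and the inequality is clear. Otherwise, for every $z>0$,
\begin{align*}
 \int V(Y,t+\delta)\,\dd P
 &\le\int\bigl(\lambda Yz\ell+\pi(t+\delta)\cdot m(z\ell,t+\delta)\bigr)\,\dd P\\
 &\le\lambda kz+\pi(t+\delta)\cdot m(z,t).
\end{align*}
For $t>0$, use \eqref{eq:schedule} and minimize over $z$. For $t=0$, take $z=1$ and use the bound on the cost. Choosing $Y$ constant and a binary round of arbitrary divergence shows that $V$ is decreasing in $t$. Hence we may also allow $\delta>D(P\|Q)$.

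In general, put $R:=(P+Q)/2$ and apply this case to $(1-\epsilon)P+\epsilon R$, $(1-\epsilon)Q+\epsilon R$ and $\min(Y,b)$. The divergence of the two mixtures is at most $\delta$, so
\[
 (1-\epsilon)\int V(\min(Y,b),t+\delta)\,\dd P\le V(k+\epsilon b,t).
\]
Let $\epsilon\downarrow0$ and then $b\uparrow\infty$.
\end{proof}

In round $n$ write $k:=\K\II_{n-1}$ and $t:=D_{n-1}$. If $D_n<\infty$ and $0<V(k,t)<\infty$, Sceptic I plays
\begin{equation}\label{eq:strategy}
 f\I_n:=V(kf\II_n,D_n)/V(k,t),
\end{equation}
and otherwise he plays $f\I_n:=1$. The integral of \eqref{eq:strategy} is at most $1$, by Lemma~\ref{lem:step} if $k<\infty$ and by monotonicity if $k=\infty$. Induction now gives $\K\I_n\ge V(\K\II_n,D_n)$. The only case needing comment is $V(k,t)=0$. Then either $k=0$ or, by concavity and monotonicity, $V(\cdot,t)\equiv0$; in both cases $V(\K\II_n,D_n)=0$.

\subsection{Proof of Part 2 of Theorem \ref{thm:main}}

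An \emph{experiment} is a pair $(P,Q)$ of strictly positive probability vectors on a finite set. To \emph{implement} it is to give a finite tree of binary rounds, with leaves labelled by its outcomes, that has two properties. The label has distribution $P$ under Forecaster I's probabilities and $Q$ under Forecaster II's, and the divergences along every branch sum to $D(P\|Q)$.

Fix finitely many numbers $z_i>0$. For a probability vector $\mu$ set
\[
 \bar z(\mu):=\sum_i\mu_iz_i,\qquad \mu^*_i:=\mu_iz_i/\bar z(\mu),\qquad \psi(\mu):=D(\mu\|\mu^*).
\]
We regard $(\mu,\mu^*)$ as an experiment on the support of $\mu$. The function $\psi$ is continuous on the simplex and vanishes at its vertices $e_j$. By \eqref{eq:key},
\begin{equation}\label{eq:mean}
 \sum_i\mu_i\,m(z_i,t)=m\bigl(\bar z(\mu),t-\psi(\mu)\bigr).
\end{equation}

\begin{lemma}\label{lem:split}
\emph{(a)} If $0<\delta\le\psi(\mu)$, then $\mu$ is a convex combination of finitely many probability vectors at which $\psi=\delta$.
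\emph{(b)} Every experiment can be implemented.
\end{lemma}

\begin{proof}
(a) We may assume $\delta<\psi(\mu)$. For each $j$, continuity gives $\theta_j\in(0,1)$ such that $\psi=\delta$ at $\mu^j:=\mu+\theta_j(e_j-\mu)$. The average of the $\mu^j$ with weights proportional to $\mu_j/\theta_j$ is $\mu$.

(b) Take $z_i:=Q_i/P_i$, so that $P^*=Q$. We implement every $(\mu,\mu^*)$ by induction on the size of the support of $\mu$. A vertex needs no rounds. Any other $\mu$ can be written as $p\mu'+(1-p)\mu''$, where $p\in(0,1)$, both $\mu'$ and $\mu''$ have smaller supports, and $\psi(\mu')=\psi(\mu'')$. For a support of size two, use its two vertices. For a larger support, take a two-dimensional plane through $\mu$ in the affine hull of its face. Let $b(e)$ be the point where the ray from $\mu$ in a unit direction $e$ of this plane leaves the face. The function $\psi(b(e))-\psi(b(-e))$ is continuous and odd on a circle, so it has a zero, which supplies $\mu'$ and $\mu''$.

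Put $q:=p\bar z(\mu')/\bar z(\mu)$. Then $\mu^*=q(\mu')^*+(1-q)(\mu'')^*$. By \eqref{eq:mean} and \eqref{eq:key},
\begin{align*}
 m\bigl(\bar z(\mu),-\psi(\mu)\bigr)
 &=p\,m\bigl(\bar z(\mu'),-\psi(\mu')\bigr)+(1-p)\,m\bigl(\bar z(\mu''),-\psi(\mu')\bigr)\\
 &=m\bigl(\bar z(\mu),-\psi(\mu')-D(p,q)\bigr).
\end{align*}
Thus $\psi(\mu)=D(p,q)+\psi(\mu')$. Play the round $(p,q)$, and continue with the tree for $\mu'$ after $1$ and the tree for $\mu''$ after $0$.
\end{proof}

For $t>0$ let $C_t$ be the convex cone of finite positive combinations of the vectors $m(z,t)$, $z>0$. By \eqref{eq:key} and \eqref{eq:mean},
\[
 C_t=\{x\,m(z,\tau):x>0,\ z>0,\ \tau\le t\}.
\]
Let $C_0$ be the ray $\{x\,m(1,0):x>0\}$. The map $(x,z,\tau)\mapsto x\,m(z,\tau)$ has nonzero Jacobian, so $C_t$ lies in the interior of $C_u$ whenever $0\le t<u$.

For $\delta>0$ and $w:(0,\infty)\to[0,\infty]$ put
\[
 S_\delta w(z):=\sup\sum_iP_i\,w(zQ_i/P_i),
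\]
the supremum being over experiments of divergence $\delta$. The next lemma combines Lemma~\ref{lem:split}(a) with the standard separation argument for moment problems.

\begin{lemma}\label{lem:sandwich}
Let $0\le t<u$ and $\pi'\in\R^3$. Suppose $S_{u-t}w(z)\le\pi'\cdot m(z,t)$ for all $z>0$ (only for $z=1$ if $t=0$). Then there is $\pi\in\R^3$ such that
\[
 \pi\cdot m(z,u)\ge w(z)\quad(z>0),\qquad \pi\cdot v\le\pi'\cdot v\quad(v\in C_t).
\]
\end{lemma}

\begin{proof}
For $v\in C_u$ let $\hat w(v)$ be the supremum of $\sum_i\mu_iw(z_i)$ over all finite representations $v=\sum_i\mu_im(z_i,u)$ with $\mu_i>0$. This function is superadditive and positively homogeneous.

We claim that $\hat w(v)\le\pi'\cdot v$ on $C_t$. We may assume that the first coordinate of $v$ is $1$. In any representation of $v$, $\mu$ is then a probability vector, and \eqref{eq:mean} gives $\psi(\mu)\ge u-t$. If $t=0$, it gives $\bar z(\mu)=1$ and $\psi(\mu)=u$, and the claim is our hypothesis. If $t>0$, write $\mu$ as a convex combination $\sum_jc_j\mu^j$ with $\psi(\mu^j)=u-t$. Then
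\[
 \sum_i\mu_iw(z_i)\le\sum_jc_j\,S_{u-t}w(\bar z(\mu^j))
 \le\pi'\cdot\sum_jc_j\,m(\bar z(\mu^j),t)=\pi'\cdot v,
\]
where the equality uses \eqref{eq:mean} for each $\mu^j$.

The convex cones $\{(v,y):v\in C_u,\ y<\hat w(v)\}$ and $\{(v,y):v\in C_t,\ y\ge\pi'\cdot v\}$ in $\R^4$ are therefore disjoint. So there is $(\pi,\sigma)\ne0$ with $\sigma y\le\pi\cdot v$ on the first and $\sigma y\ge\pi\cdot v$ on the second. Letting $y\to\infty$ gives $\sigma\ge0$. If $\sigma=0$, then $\pi\cdot v$ is nonnegative on $C_u$ and nonpositive at an interior point, which forces $\pi=0$. Hence we can normalize $\sigma=1$, and $\pi$ is as required.
\end{proof}

Now let $F$ be enforceable and fix $0=t_0<t_1<\dots<t_J$. A \emph{plan} is a finite tree of experiments, performed in stages $0,1,\dots$, with at most $J+1$ stages on each branch. Stage $0$ has divergence $0$, and stage $j\ge1$ has divergence $t_j-t_{j-1}$. The choice of experiments and the decision to stop may depend on the outcomes so far. The leaves carry two probability distributions $P$ and $Q$. Put $Z:=Q/P$, and let $T:=t_j$ at a leaf whose last stage is $j$. For every function $K\ge0$ on the leaves,
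\begin{equation}\label{eq:plan}
 \E_QK\le1\quad\Longrightarrow\quad\E_PF(K,T)\le1.
\end{equation}
Indeed, increase $K$ so that $\E_QK=1$. Let the Forecasters implement the plan, and let Sceptic II's capital be the $Q$-conditional expectation of $K$ given the observations. Sceptic I's capital is a $P$-martingale on this finite tree. It starts at $1$ and ends at or above $F(K,T)$.

Let $\Phi(x)$ be the supremum of $\E_PF(K,T)$ over all plans and all $K\ge0$ with $\E_QK\le x$. It is nonnegative and increasing, and it is concave because plans can be mixed at stage $0$. Since $\Phi(1)\le1$, it is finite and has a supergradient $\lambda\ge0$ at $1$. From $0\le\Phi(0)\le\Phi(1)-\lambda$ we get $\lambda\le1$. Thus, for every plan and every $K\ge0$,
\begin{equation}\label{eq:lagrange}
 \E_P\bigl(F(K,T)-\lambda KZ\bigr)\le1-\lambda.
\end{equation}
Stopping at stage $0$ with $K\equiv k$ gives $F(k,0)\le\lambda k+1-\lambda$.

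Define $g_j(z):=\sup_{k\ge0}(F(k,t_j)-\lambda kz)\in[0,\infty]$ and
\[
 w_J:=g_J,\qquad w_j:=\max\bigl(g_j,\ S_{t_{j+1}-t_j}w_{j+1}\bigr)\quad(1\le j<J).
\]
By backward induction, $S_{t_1}w_1(1)$ is the supremum of the left-hand side of \eqref{eq:lagrange} over all $K$ and all plans that continue beyond stage $0$. Hence it is at most $1-\lambda$. Apply Lemma~\ref{lem:sandwich} successively to $w_1,\dots,w_J$, starting with $\pi'=(1-\lambda,0,0)$ and using each output as the next $\pi'$. As the cones $C_t$ increase with $t$, we obtain vectors $\pi(t_1),\dots,\pi(t_J)$ satisfying \eqref{eq:schedule} at these times, together with
\begin{equation}\label{eq:finite}
 \pi(t_j)\cdot m(1,0)\le1-\lambda,\qquad
 F(k,t_j)\le\lambda kz+\pi(t_j)\cdot m(z,t_j)\quad\text{for all $k,z$}.
\end{equation}

It remains to treat all times at once. For $t>0$ the set
\[
 \Pi_t:=\{\pi\in\R^3:\pi\cdot v\ge0\text{ on }C_t,\ \pi\cdot m(1,0)\le1\}
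\]
is compact, because $m(1,0)$ is interior to $C_t$. Each instance of \eqref{eq:schedule}, of \eqref{eq:finite} and of $F(k,0)\le\lambda k+1-\lambda$ defines a closed subset of $[0,1]\times\prod_{t>0}\Pi_t$. We have shown that any finitely many of these subsets intersect. By Tychonoff's theorem they all intersect, and a common point $(\lambda,\pi)$ gives $F\le V$. \qed

\begin{remark}
Enforceability was used only through \eqref{eq:plan}. So a bound is enforceable if and only if it satisfies \eqref{eq:plan} for all plans.
\end{remark}

\subsection{Proof of Corollary \ref{cor:explicit}}

Write $\pi(t)=(a_t,rb_t/s,-c_t/s)$. For $r\in(0,1)$, the inequality $sa+rbz\ge cz^r$ holds for all $z>0$ exactly when $a,b\ge0$ and $c\le a^sb^r$. So $\pi$ is a schedule if and only if $a_t,b_t$ are nonnegative and decreasing and, for $t<u$,
\begin{equation}\label{eq:abc}
 c_t\le e^{-rst}a_t^sb_t^r,\qquad c_t-c_u\le e^{-rst}(a_t-a_u)^s(b_t-b_u)^r.
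\end{equation}
Then $(sa_t+rb_t-c_t)/s$ is decreasing, and its limit at $0$ is the cost. Minimizing over $z$ gives
\begin{equation}\label{eq:Vabc}
 V(k,t)=a_t-\frac{e^{rt}(c_t^+)^{1/s}}{(b_t+s\lambda k/r)^{r/s}}.
\end{equation}
By H\"older's inequality, $(A_t,B_t,H_t)$ satisfies \eqref{eq:abc}. This proves sufficiency.

Conversely, take any schedule. Its components have left limits, by the monotonicity just noted. Passing to left limits preserves \eqref{eq:schedule} and the cost, and does not decrease $V$. We may therefore assume that $a_t=A_t$ and $b_t=B_t$ for some measures $A,B$.

Sum the second inequality in \eqref{eq:abc} over the dyadic partitions of $[t,u)$. Martingale convergence for the densities of $A$ and $B$ with respect to $A+B$ gives $c_t-c_u\le H_t-H_u$ in the limit. Also $\limsup_{u\to\infty}c_u\le0$. Hence $H_t-c_t$ is nonnegative and decreasing. If $\Gamma$ is its limit at $0$, the cost of $\pi$ equals $\operatorname{cost}(A,B)+\Gamma/s$.

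Move to $\infty$ all the mass of $A$ and $B$ above some point, and equal fractions of their atoms at that point. Choose the point and the fraction so that the measure $e^{-rsu}\dd A^s\dd B^r$ loses mass $\Gamma$. If its total mass is at most $\Gamma$, move everything; $A$ and $B$ are then finite, since their cost is. This operation raises $\operatorname{cost}(A,B)$ by at most $\Gamma/s$, does not decrease $A_t$ or $B_t$, and replaces $H_t$ by $(H_t-\Gamma)^+\le c_t^+$. By \eqref{eq:Vabc}, the bound given by the new measures is at least $V$. \qed

\section{The rate of growth of Sceptic I's capital}\label{sec:rate}

We first find the best guarantee at a single point.

\begin{corollary}\label{cor:point}
Let $k>1$ and $t>0$. The maximum of $F(k,t)$ over all enforceable bounds is $1/p^*$, where
$p^*:=\sup\{p\in[1/k,1):D(p,1/k)\le t\}$.
As $k\to\infty$ with $t$ fixed,
\[
 \frac1{p^*}\sim\begin{cases}
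 (1-e^{rst})^{-1/s}\,e^{rt}k^{-r/s}&\text{if }\alpha<-1,\\
 (\ln k)/t&\text{if }\alpha=-1,\\
 1/(1-e^{-rt})&\text{if }\alpha>-1.
 \end{cases}
\]
\end{corollary}

\begin{proof}
If Sceptic II stakes everything on $1$ in the round $(p,1/k)$ and wins, then $\K\II_1=k$ and $\K\I_1\le1/p$. So $F(k,t)\le1/p^*$.

Conversely, let $F$ equal $1/p^*$ on $[k,\infty)\times[0,t]$ and $0$ elsewhere. To check \eqref{eq:plan}, put $E:=\{K\ge k,\ T\le t\}$, so that $Q(E)\le1/k$. Delete the stages with $t_j>t$, and append to each resulting leaf an experiment bringing its total divergence to $t$. The probabilities of $E$ are unchanged. By \eqref{eq:key}, the new tree, viewed as one experiment, has divergence $t$. Data processing and the monotonicity of $D(p,q)$ give $P(E)\le p^*$, as required.

For $\alpha\le-1$ we have $p^*\to0$. The equation $D(p^*,1/k)=t$ then gives $(p^*)^sk^{-r}\to e^{-rst}-1$ if $\alpha<-1$, and $p^*\ln k\to t$ if $\alpha=-1$. For $\alpha>-1$ use
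\begin{equation}\label{eq:rare}
 D(p,q)\uparrow-\frac1r\ln(1-p)\quad\text{as $q$ decreases from $p$ to $0$}.\qedhere
\end{equation}
\end{proof}

Thus the exponent of $k$ in Vovk's inequality is optimal, although its coefficient can be improved at any given $t$. For $\alpha>-1$ even asymptotic growth rates cannot be transferred.

\begin{proposition}\label{prop:no}
Let $\alpha>-1$, $\epsilon>0$, and let $a_N\uparrow\infty$ and $b_N$ be real sequences. There is a play of Sceptic I's opponents, with $P_n$ and $Q_n$ equivalent and $\K\II_n$ finite for all $n$, such that $\sup_ND_N\le\epsilon$ and, whatever Sceptic I does, $\K\I_N\le a_N$ and $\K\II_N\ge b_N$ for all large $N$.
\end{proposition}

\begin{proof}
Put $p_j:=1-\exp(-r\epsilon2^{-j})$ and choose $n_1<n_2<\cdots$ with $a_{n_j}\ge1/(p_1\cdots p_j)$. Choose $q_j\in(0,p_j)$ with $1/q_j\ge b_N$ for $n_j\le N<n_{j+1}$. Round $n_j$ is the binary round $(p_j,q_j)$, in which Sceptic II stakes everything on $1$ and wins. In the other rounds both forecasts are the point mass at $0$, and $\omega_n=0$. The total divergence is at most $\epsilon$ by \eqref{eq:rare}.
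\end{proof}

At the threshold $\alpha=-1$, the price of not knowing $D_N$ in advance is given by an integral test. In contrast to Theorem~3 of \citet{vovk09}, the likelihood ratios need not be bounded.

\begin{corollary}
Let $\alpha=-1$ and let $g:(0,\infty)\to(0,\infty)$ be decreasing.
\begin{enumerate}
\item If $\lambda:=1-\int_0^\infty g>0$, Sceptic I can guarantee, whenever $0<D_N<\infty$,
\[
 \K\I_N\ge g(D_N)\ln\left(1+\frac{\lambda\K\II_N}{g(D_N)}\right).
\]
\item If $\int_0^\infty g>1$, no enforceable $F$ satisfies $\liminf_{k\to\infty}F(k,t)/\ln k\ge g(t)$ for all $t>0$.
\end{enumerate}
\end{corollary}

\begin{proof}
For Part 1 take $\pi(u):=\bigl(\int_u^\infty g+(u-1)g(u),\,g(u),\,-g(u)\bigr)$. Then
\[
 \pi(u)\cdot m(z,t)=\int_u^\infty g+(u-t)g(u)+g(u)(z-1-\ln z).
\]
Since $g$ decreases, $\pi$ is a schedule of cost at most $\int_0^\infty g$. It gives $V(k,t)=\int_t^\infty g+g(t)\ln(1+\lambda k/g(t))$.

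For Part 2 fix $n$ and $\delta>0$, and put $p:=\delta/\ln k$ and $q:=1/(nk)$. For large $k$ we have $D(p,q)\le p\ln(p/q)\le\delta$. Repeat the round $(p,q)$ until the first $1$, but at most $n$ times. By staking $1/n$ on $1$ each time, Sceptic II has at least $k$ when a $1$ occurs. The $P$-expectation of Sceptic I's final capital is $1$, so $\sum_{j=1}^n(1-p)^{j-1}pF(k,j\delta)\le1$. If $F$ had the stated property, letting $k\to\infty$ would give $\delta\sum_{j=1}^ng(j\delta)\le1$. Letting $n\to\infty$ and then $\delta\to0$ would give $\int_0^\infty g\le1$.
\end{proof}

\section{Non-asymptotic version of the criterion of success}

From now on $\alpha\in(-1,1)$. Vovk's asymptotic criterion is stated in terms of
\[
 D^{(\alpha)}(P\|Q):=\frac1{rs}\left(1-\int\dd P^s\,\dd Q^r\right)\le D(P\|Q).
\]
Proposition~\ref{prop:no} relies on huge gains in single rounds. We now measure Sceptic II's progress so that no round counts more than once. Fix $\kappa>1$ and let $\tau_0:=0$. If $\tau_j$ is defined and $\K\II_{\tau_j}<\infty$, let $\tau_{j+1}$ be the first $n>\tau_j$, if any, with $\K\II_n\ge\kappa\K\II_{\tau_j}$. Call $\tau_1,\tau_2,\dots$ the \emph{milestones}, and let $\nu_N$ be their number up to time $N$.

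Fix also $\gamma>0$ and put $\eta_0:=r/(r+\gamma)$. For $a>1$ and $\eta\in[\eta_0,1)$ define
\[
 I(a,\eta):=\int_\eta^1\left(\frac{a-\eta}{a-v}\right)^{1/r}\dd v,\qquad
 X(\eta):=1-\exp\left(-\int_{\eta_0}^\eta\frac{\dd\zeta}{I(\zeta/\eta_0,\zeta)}\right).
\]
We have $I(\zeta/\eta_0,\zeta)\ge1-\zeta$, and the ratio of the two sides tends to $1$ as $\zeta\uparrow1$. So $X$ is an increasing homeomorphism of $[\eta_0,1)$ onto $[0,1)$, smooth with positive derivative on $(\eta_0,1)$. Let $h$ be its inverse, extended by $h:=1$ on $[1,\infty]$, and set
\[
 \rho:=1/h(1/\kappa)>1.
\]

\begin{theorem}\label{thm:hell}
Let $\alpha\in(-1,1)$, $\kappa>1$ and $\gamma>0$.
\begin{enumerate}
\item Sceptic I can guarantee, for all $N$,
\begin{equation}\label{eq:hell}
 \ln\K\I_N\ge\nu_N\ln\rho-\gamma\sum_{n=1}^ND^{(\alpha)}(P_n\|Q_n)-\ln\left(1+\frac\gamma r\right).
\end{equation}
\item He cannot guarantee this with any $\rho'>\rho$ in place of $\rho$, even if the sum is replaced by $D_N$, the last term is replaced by an arbitrary constant, and all rounds are binary.
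\end{enumerate}
\end{theorem}

For example, for the Hellinger distance ($\alpha=0$) and $\gamma=1/2$, we obtain $h(x)=(1+\sqrt x)/2$ on $[0,1]$. If $\nu_N$ counts the quadruplings of Sceptic II's capital, then
\[
 \K\I_N\ge\frac12\left(\frac43\right)^{\nu_N}\exp\left(-\frac12\sum_{n=1}^ND^{(0)}(P_n\|Q_n)\right),
\]
and $4/3$ cannot be increased.

On a play where $f\II_n(\omega_n)\le b$ for all $n$, with $b\ge1$, we have $\K\II_N\le\kappa(\kappa b)^{\nu_N}$. Then \eqref{eq:hell} is a linear inequality between $\ln\K\I_N$, $\ln\K\II_N$ and the cumulative divergence, of the kind Vovk asked for. Sceptic I need not know $b$.

Part 1 also implies Part~2 of Vovk's Theorems~1a and~1b. Suppose the divergences are summable and $\K\II_n\to\infty$. If every $\K\II_n$ is finite, then $\nu_N\to\infty$, and so $\K\I_N\to\infty$. Otherwise some $\omega_n$ falls in the $Q_n$-null set $\{f\II_n=\infty\}$. This set is $P_n$-null under the assumption $P_n\ll Q_n$ of Theorem~1a. In Theorem~1b it becomes $P_n$-null after removing the exceptional sets, which $\omega_n$ avoids by assumption. In either case Sceptic I can set $f\I_n:=\infty$ there at no cost.

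\subsection{Proof of Part 1 of Theorem \ref{thm:hell}}

\begin{lemma}\label{lem:h}
If $x\in(0,1)$ and $Y:\Omega\to[0,\infty]$ satisfies $\int Y\dd Q\le x$, then
\[
 \int h(Y)\,\dd P\le\bigl(1+\gamma D^{(\alpha)}(P\|Q)\bigr)h(x).
\]
\end{lemma}

\begin{proof}
Put $\eta:=h(x)$ and $a:=\eta/\eta_0>1$, so that $r(a-\eta)=\gamma\eta$. Let
\[
 U(\zeta):=\int_\zeta^1(a-v)^{-1/r}\dd v=\frac rs\Bigl((a-1)^{-s/r}-(a-\zeta)^{-s/r}\Bigr).
\]
On $(\eta_0,1)$ we have
\[
 \frac{\dd}{\dd\zeta}\ln\frac{U(\zeta)}{1-X(\zeta)}=\frac1{I(\zeta/\eta_0,\zeta)}-\frac1{I(\eta/\eta_0,\zeta)}.
\]
Since $I$ decreases in its first argument, $U/(1-X)$ attains its minimum at $\eta$. Hence
\[
 U(h(y))\ge U(\eta)\frac{1-y}{1-x}
\]
for $y\in[0,1)$, and trivially also for $y\ge1$. Integrating gives $\int U(h(Y))\,\dd Q\ge U(\eta)$. For $W:=a-h(Y)\in[a-1,a]$ this reads $\int W^{-s/r}\dd Q\le(a-\eta)^{-s/r}$. Write $\delta:=D^{(\alpha)}(P\|Q)$. By H\"older's inequality,
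\[
 1-rs\delta\le\left(\int W\dd P\right)^s\left(\int W^{-s/r}\dd Q\right)^r
 \le\left(\frac{\int W\dd P}{a-\eta}\right)^s.
\]
Bernoulli's inequality gives $(1-rs\delta)^{1/s}\ge1-r\delta$. Therefore
$\int h(Y)\,\dd P\le a-(a-\eta)(1-r\delta)=\eta(1+\gamma\delta)$.
\end{proof}

While $\K\II_n$ is finite, put $x_n:=\K\II_n/(\kappa\K\II_{\tau_{\nu_n}})\in[0,1)$. Sceptic I plays
\begin{equation}\label{eq:strategy2}
 f\I_n:=e^{-\gamma D^{(\alpha)}(P_n\|Q_n)}\,\frac{h(x_{n-1}f\II_n)}{h(x_{n-1})}.
\end{equation}
Its integral is at most $1$, by Lemma~\ref{lem:h} if $x_{n-1}>0$ and trivially if $x_{n-1}=0$. The realized numerator is $h(x_n)$ except at a milestone, where it is $1=\rho\,h(1/\kappa)$. By induction,
\[
 \K\I_N\ge\rho^{\nu_N+1}h(x_N)\exp\left(-\gamma\sum_{n=1}^ND^{(\alpha)}(P_n\|Q_n)\right).
\]
If $\K\II_n$ becomes infinite, $n$ is the last milestone. Sceptic I then stops betting, and the inequality holds from that time on with $x_N:=1/\kappa$. Since $h\ge\eta_0$ and $\rho>1$, we obtain \eqref{eq:hell}.

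\subsection{Proof of Part 2 of Theorem \ref{thm:hell}}

Rescale Sceptic II's capital so that the next milestone is at level $1$. A \emph{block from} $x\in(0,1)$ is a finite tree of binary rounds, with moves for Sceptic II starting from capital $x$. Each branch ends no later than the first time his capital is at least $1$, an event we call \emph{success}. The \emph{value} of the block is $\E_P(e^{-\gamma T}\mathbf 1_{\text{success}})$, where $T$ is the sum of the divergences $D$ along the branch. Let $v(x)$ be the supremum of these values. We show that $v(1/\kappa)\ge h(1/\kappa)$.

First, $v(x)\ge\eta_0$ for all $x\in(0,1)$. Take $p:=1-e^{-r\delta}$ and $0<q\le\min(p,x/n)$. Repeat the round $(p,q)$ up to $n$ times, with Sceptic II staking $x/n$ on $1$ each time. The first $1$ is a success, so by \eqref{eq:rare} the value is at least
\[
 \sum_{j=1}^ne^{-r(j-1)\delta}(1-e^{-r\delta})e^{-\gamma j\delta}.
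\]
This tends to $r/(r+\gamma)=\eta_0$ as $n\to\infty$ and then $\delta\to0$.

Next, for $x\in(0,1)$ take $\eta$ and $a$ as in Lemma~\ref{lem:h}, and set
\[
 \theta:=\left(\frac{a-1}{a-\eta}\right)^{1/r}\in(0,1),\qquad \varphi:=\frac{s+r\theta-\theta^r}{rs}.
\]
The round $(\epsilon,\epsilon\theta)$ has divergence $\epsilon\varphi+O(\epsilon^2)$. In it, let Sceptic II's capital move to $1$ after outcome $1$, and to $x':=(x-\epsilon\theta)/(1-\epsilon\theta)$ after outcome $0$. The definitions give
\[
 1-\eta=(a-\eta)(1-\theta^r),\qquad (1-x)h'(x)=I(a,\eta)=\frac rs(a-\eta)(\theta^{-s}-1).
\]
Hence $1-\eta-\theta(1-x)h'(x)=r(a-\eta)\varphi=\gamma\eta\varphi$, and Taylor's formula yields
\begin{equation}\label{eq:tight}
 e^{-\gamma D(\epsilon,\epsilon\theta)}\bigl(\epsilon+(1-\epsilon)h(x')\bigr)=h(x)+O(\epsilon^2),
\end{equation}
uniformly for $x$ in compact subsets of $(0,1)$.

Fix $x_*\in(0,1/\kappa)$. Starting from $1/\kappa$, play such rounds until success or until the capital is at most $x_*$. Since $\theta(1-x)$ is bounded away from $0$ on $[x_*,1/\kappa]$, this takes $O(1/\epsilon)$ rounds, and for small $\epsilon$ the capital stays positive. By \eqref{eq:tight}, the expectation of $e^{-\gamma T}h(\text{final capital})$ is $h(1/\kappa)+O(\epsilon)$. At the unsuccessful leaf, where $h\le h(x_*)$, append a block of the first kind. This shows that
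\[
 v(1/\kappa)\ge h(1/\kappa)-O(\epsilon)-\bigl(h(x_*)-\eta_0\bigr).
\]
Letting $\epsilon\to0$ and then $x_*\to0$ gives $v(1/\kappa)\ge h(1/\kappa)=1/\rho$.

Now let $\rho'>\rho$ and choose a block from $1/\kappa$ of value $v_0>1/\rho'$. Repeat it, rescaling each time, until the first failure or the $n$th success. The successes are exactly the milestones. If Sceptic I could guarantee $\K\I_N\ge c(\rho')^{\nu_N}e^{-\gamma D_N}$ for some $c>0$, taking the $P$-expectation of his final capital would give $1\ge c(\rho'v_0)^n$. This fails for large $n$. \qed

\begin{remark}
The strategies \eqref{eq:strategy} and \eqref{eq:strategy2} use the forecasts only through their divergence. They therefore remain valid when the Forecasters announce nonempty sets $\mathcal P_n$ and $\mathcal Q_n$ of probability measures, and each Sceptic's move must have integral at most $1$ under every measure in the corresponding set. Replace the divergence in round $n$ by any $\delta_n$ such that each $P\in\mathcal P_n$ has divergence at most $\delta_n$ from some $Q\in\mathcal Q_n$. Applying Lemmas~\ref{lem:step} and~\ref{lem:h} to each such pair extends Part~1 of both theorems to these imprecise forecasts.
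\end{remark}

\end{document}
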